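\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dtv}{d_{\textsc{tv}}}
\newcommand{\tmix}{t_{\mathsf{mix}}}
\newcommand{\tsym}{t_{\mathsf{mix}}^{\mathsf{sym}}}
\newcommand{\msc}{\mu_{\mathsf{sc}}}
\newcommand{\Ieq}{I_{\mathsf{eq}}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

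\title[Langevin mixing for spiked matrices via a homogeneous lift]{Mixing of Langevin dynamics for spiked matrix models \\ via a homogeneous lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gheissari, Grant and Yu determined the mixing times of spherical Langevin dynamics for a spiked Wigner matrix at inverse temperature $\beta=\alpha/\theta$, when the signal-to-noise ratio $\theta$ is large in terms of $\alpha$. The mixing time is of order $\log N$ for $\alpha<1$. For $\alpha>1$ it is exponential in $N$, but of order $\log N$ from symmetric initializations. We give a short proof of this theorem, and of their formula for the exponential rate. The dynamics is the direction of a diffusion in $\R^N$ with linear drift, and two copies of that diffusion driven by the same noise are compared by a second moment computation. No convexity is used, and the proof works for every $\theta>1$.
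\end{abstract}

\maketitle

\section{Introduction}

One of the simplest models of a signal hidden in high-dimensional noise is the spiked Wigner matrix
\[
M=G+\frac{\theta}{N}vv^T .
\]
Here $G$ is an $N\times N$ GOE matrix with off-diagonal variance $1/N$, the spike $v$ is an independent uniform point of the sphere $\mathbf S_N$ of radius $\sqrt N$ in $\R^N$, and $\theta>0$ is fixed. The top eigenvalue of $M$ separates from the rest of the spectrum exactly when $\theta>1$; see~\cite{BBP,Peche,CDF} for this transition. A generic way of searching for the spike is to run the Langevin dynamics on $\mathbf S_N$, the diffusion with generator
\begin{equation}\label{eq:langevin}
\cL=\frac1\beta\Delta_{\mathbf S_N}+\nabla H\cdot\nabla ,\qquad\text{where}\qquad H(x)=\frac12\langle x,Mx\rangle .
\end{equation}
It is reversible for the Gibbs measure $\pi(dx)\propto e^{\beta H(x)}dx$.

Earlier work on such dynamics follows two lines.
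\begin{enumerate}
\item[(a)] One can track a few observables. With a soft spherical constraint this was done for $\theta=0$ in~\cite{CD,BDG}, and for the spiked model on bounded time intervals in~\cite{LSS}. Chen, Giapitzakis and Shen~\cite{CGS} recently followed the overlap of a discretized, softly constrained dynamics from a random start, for all $\theta>1$.
\item[(b)] One can ask for convergence of the whole law. For spherical spin glasses, curvature gives this at sufficiently high temperature~\cite{GJ}. At low temperature one may hope for fast mixing modulo symmetry, as for Glauber dynamics in~\cite{LLP,BCR}.
\end{enumerate}
For~\eqref{eq:langevin}, question (b) was answered at large $\theta$ by Gheissari, Grant and Yu~\cite{GGY}, whose proof is the only one we know. It compares the overlap with an Ornstein--Uhlenbeck process, confines the dynamics to a cap by an excursion argument, and modifies $H$ so that the Bakry--\'Emery criterion applies there. It also uses heat kernel bounds, Buser's inequality on a warped product, and steepest descent for the partition function. In this paper we replace these steps by elementary computations for a single equation in $\R^N$.

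\subsection{Main results}
Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $M$, and use the corresponding orthonormal eigenvectors $e_1,\dots,e_N$ as coordinates. Write $m(x)=x_1/|x|$ for the correlation with $e_1$, and $R$ for the reflection that changes the sign of $x_1$. Let $P_t$ be the semigroup of $\cL$, and $P^t_\mu$ the law at time $t$ from the initial law $\mu$.

\begin{definition}
The worst-case and the symmetric mixing times are
\[
\tmix=\inf\Big\{t:\sup_{x}\dtv(P^t_x,\pi)\le\tfrac14\Big\},\qquad
\tsym=\inf\Big\{t:\sup_{\mu\ R\text{-invariant}}\dtv(P^t_\mu,\pi)\le\tfrac14\Big\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Fix $\alpha,\theta>0$ and let $\beta=\alpha/\theta$. Almost surely, as $N\to\infty$:
\begin{enumerate}
\item If $\alpha<\min\{1,\theta\}$, then $\tmix=\Theta(\log N)$.
\item If $\alpha>1$ and $\theta>1$, then $\tsym=\Theta(\log N)$ and $\tmix=\exp(\Theta(N))$.
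\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rate}
If $\alpha>1$ and $\theta>1$, then almost surely
\[
\lim_{N\to\infty}\frac1N\log\tmix=\lim_{\epsilon\to0}\lim_{N\to\infty}-\frac1N\log\pi(|m|\le\epsilon)=\Delta_{\alpha,\theta},
\]
where
\[
\Delta_{\alpha,\theta}=\begin{cases}
\frac\alpha2-\frac{(\alpha-1)^2}{4\theta^2}-\frac12\log\alpha-\frac12, & \alpha\le\theta,\\[3pt]
\frac\alpha2\big(1-\frac1\theta\big)^2-\frac12\log\theta-\frac1{4\theta^2}+\frac14, & \alpha>\theta .
\end{cases}
\]
\end{theorem}

\begin{remark}
These are Theorems 1.2 and 1.3 of~\cite{GGY} on a larger range of parameters. The fast mixing bounds there require $\alpha<\theta^2/(1+\theta)^2$ in case (1), and $\theta>1$ with $\alpha>\theta^2(\theta+1)^2/(\theta-1)^4$ in case (2); see~\cite[Section 6 and Appendix D]{GGY}. In particular, their threshold $\theta_0(\alpha)$ can be taken to be $1$ for every $\alpha\ne1$.
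\end{remark}

The only facts about $M$ that we use are the following. Put $\bar\theta=\max\{\theta,1\}$ and let $\msc$ be the semicircle law on $[-2,2]$. By Wigner's theorem, interlacing and~\cite[Theorem 2.1]{CDF}, almost surely
\begin{equation}\label{eq:spectrum}
\frac1N\sum_i\delta_{\lambda_i}\Rightarrow\msc,\qquad \lambda_1\to\bar\theta+\frac1{\bar\theta},\qquad\lambda_2\to2,\qquad\lambda_N\to-2 .
\end{equation}
We fix any sequence of matrices satisfying~\eqref{eq:spectrum} and take $N$ large. The letters $c,C$ denote positive constants depending only on $\alpha$ and $\theta$. Recall also that
\begin{equation}\label{eq:stieltjes}
\int\frac{\msc(d\lambda)}{y+y^{-1}-\lambda}=\frac1y\qquad\text{for }y\ge1 .
\end{equation}

\subsection{Outline and proof ideas}
In Section~\ref{sec:prelim} we realize the dynamics as the direction of the solution to
\[
dZ_t=-(\gamma-M)Z_t\,dt+\sqrt{\tfrac{2}{\beta N}}\,|Z_t|\,dB_t ,
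\]
where we are free to choose $\gamma$. We measure the distance between two solutions with the resolvent $(\gamma-M)^{-1}$. The lift is a finite-$N$, hard-constraint analogue of the integrating factor of Cugliandolo and Dean~\cite{CD}, also used in~\cite{BDG}.

\subsubsection{Fast symmetric mixing for $\alpha>1$}
Take $\gamma=\lambda_1$. Then $Z_{1,t}$ is a martingale with small variance, and the other coordinates contract because the normalized trace of their resolvent, divided by $\beta$, tends to $1/\alpha<1$. As in~\cite{GGY}, we first leave the equator $\{m=0\}$ and then mix inside a cap. However, our cap begins barely beyond distance $N^{-1/2}$ from the equator, so one application of Dynkin's formula suffices to reach it. This is Section~\ref{sec:sym}.

\subsubsection{Worst-case mixing for $\alpha>1$}
We need one equilibrium estimate. It follows from Gaussian concentration and is proved in Appendix~\ref{app}.

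\begin{lemma}\label{lem:bottleneck}
Let $\alpha,\theta>1$ and let $\rho$ be the density of $m$ under $\pi$. Then $e^{-CN}\le\rho(0)\le e^{-cN}$, and $|(\log\rho)'(m)|\le CN|m|$ for $|m|\le\frac12$. Consequently,
\begin{equation}\label{eq:band}
\pi(|m|\le\epsilon)=2\epsilon\,\rho(0)\,e^{O(N\epsilon^2)}\qquad\text{uniformly in }0<\epsilon\le\tfrac12 .
\end{equation}
\end{lemma}

Sections~\ref{sec:slow} and~\ref{sec:rate} show that $\tmix$ equals $1/\rho(0)$ up to polynomial factors. The lower bound is the usual test function argument. The upper bound borrows from~\cite{GGY} the idea of using symmetric mixing to make repeated attempts at the equator.

\subsubsection{Fast mixing for $\alpha<1$}
Here we let $\gamma$ solve the saddle point equation of the spherical model~\cite{KTJ}. The squared resolvent norm of $Z_t$ is then a martingale, and the defect in the Cauchy--Schwarz inequality between two solutions decays exponentially. This is Section~\ref{sec:high}.

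\section{Preliminaries on the lifted SDE}\label{sec:prelim}

From now on we rescale space, but not time, so that the dynamics lives on the unit sphere $\Sp$. With $\sigma^2=2/(\beta N)$, its generator and carr\'e du champ become
\[
\cL=\frac{\sigma^2}2\Delta_{\Sp}+\big(Mx-\langle x,Mx\rangle x\big)\cdot\nabla,\qquad \Gamma(f)=\frac{\sigma^2}2|\nabla f|^2 ,
\]
and $m(x)=x_1$. We call $f$ \emph{even} if $f\circ R=f$ and \emph{odd} if $f\circ R=-f$. The semigroup preserves both classes, and $\pi$ is $R$-invariant.

Given $\gamma\ge\lambda_1$, set $a_i=\gamma-\lambda_i$ and $A=\diag(a_i)$, and consider
\begin{equation}\label{eq:lift}
dZ_t=-AZ_t\,dt+\sigma|Z_t|\,dB_t ,
\end{equation}
where $B$ is a standard Brownian motion in $\R^N$. The coefficients are globally Lipschitz, so there is a unique strong solution, and it has all moments. Positive multiples of solutions are solutions, and so is $Z\equiv0$.

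\begin{lemma}\label{lem:lift}
If $Z_0\ne0$, then $Z$ never vanishes, and $X_t=Z_t/|Z_t|$ is the Langevin dynamics.
\end{lemma}

\begin{proof}
The It\^o process $\log|Z_t|$ has bounded coefficients, so it does not reach $-\infty$. For smooth $f$ on $\Sp$, let $\tilde f(z)=f(z/|z|)$. At $x=z/|z|$ we have $|z|^2\Delta\tilde f(z)=\Delta_{\Sp}f(x)$ and $|z|\nabla\tilde f(z)=\nabla f(x)\perp x$. Hence the generator $\frac{\sigma^2}2|z|^2\Delta-Az\cdot\nabla$ of $Z$ sends $\tilde f$ to $(\cL f)(z/|z|)$, and $X$ solves the martingale problem for $\cL$.
\end{proof}

Throughout, $Z$ and $Z'$ are two solutions driven by the same $B$, and $X,X'$ are their directions. By homogeneity, the pair $(X,X')$ is a Markov process that does not depend on $|Z_0|$ or $|Z_0'|$.

Let $W$ be the diagonal matrix with entries $1/a_i$ where $a_i>0$, and $0$ where $a_i=0$. Define
\[
\langle z,z'\rangle_W=\langle z,Wz'\rangle,\qquad |z|_W^2=\langle z,z\rangle_W,\qquad \Pi=AW,\qquad r=\frac{\tr W}{\beta N}.
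\]
Thus $\Pi$ is the projection onto the range of $A$. Since $\sigma^2\tr W=2r$, It\^o's formula gives
\begin{equation}\label{eq:ito}
d\langle Z,Z'\rangle_W=2\big(r|Z||Z'|-\langle Z,\Pi Z'\rangle\big)\,dt+\sigma\big\langle |Z|WZ'+|Z'|WZ,\,dB\big\rangle .
\end{equation}
This identity drives both of our contraction estimates. To pass from distance to total variation we use a standard smoothing bound, valid at every temperature.

\begin{lemma}\label{lem:smooth}
For all $x,x'\in\Sp$ we have $\dtv(P^1_x,P^1_{x'})\le C\sqrt N\,|x-x'|$.
\end{lemma}

\begin{proof}
The reverse local Poincar\'e inequality~\cite[Theorem 4.7.2]{BGL} states that if $\Gamma_2\ge-K\Gamma$ with $K>0$, then
\[
K^{-1}(1-e^{-2Kt})\,\Gamma(P_tf)\le P_t(f^2)-(P_tf)^2 .
\]
The sphere has nonnegative Ricci curvature, and the spherical Hessian of $\frac12\langle x,Mx\rangle$ is at most $\lambda_1-\lambda_N\le C$. By Bochner's formula we may take $K=C$. Hence $|\nabla P_1f|\le C\sigma^{-1}\|f\|_\infty$ for smooth $f$, and $\sigma^{-1}\le C\sqrt N$.
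\end{proof}

\section{Symmetric mixing in the low-temperature phase}\label{sec:sym}

In Sections~\ref{sec:sym}--\ref{sec:rate} we assume $\alpha,\theta>1$ and take $\gamma=\lambda_1$. Then $a_1=0$, and \eqref{eq:spectrum} and~\eqref{eq:stieltjes} give
\begin{equation}\label{eq:low}
c\le a_2\le\dots\le a_N\le C,\qquad r\to\frac1{\beta\theta}=\frac1\alpha<1 .
\end{equation}
Define
\[
\kappa=2(1-r)a_2,\qquad T=\frac{\log N}\kappa,\qquad \ell=\big(\tfrac12\log\log N\big)^{1/2},\qquad\cC=\{x\in\Sp:x_1\ge\ell/\sqrt N\}.
\]
Note that $c\le\kappa\le C$.

\subsection{Leaving the equator}

\begin{lemma}\label{lem:escape}
From any starting point, the hitting time $\tau$ of $\cC\cup R\cC$ satisfies $\E\tau\le\frac\beta2\sqrt{\log N}$.
\end{lemma}

\begin{proof}
We have $\Delta_{\Sp}(m^2)=2-2Nm^2$, and the drift contributes $2(\lambda_1-\langle x,Mx\rangle)m^2\ge0$ to $\cL(m^2)$. Thus $\cL(m^2)\ge\sigma^2(1-Nm^2)$, while $\Gamma(m^2)=2\sigma^2m^2(1-m^2)$. Wherever $m^2\le\frac12$, it follows that
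\[
\cL e^{Nm^2}=e^{Nm^2}\big(N\cL(m^2)+N^2\Gamma(m^2)\big)\ge\frac2\beta\,e^{Nm^2}\big(1+Nm^2(1-2m^2)\big)\ge\frac2\beta .
\]
Starting outside $\cC\cup R\cC$, Dynkin's formula gives $\frac2\beta\E[\tau\wedge t]\le e^{\ell^2}=\sqrt{\log N}$ for every $t$.
\end{proof}

\subsection{Contraction on the cap}

\begin{lemma}\label{lem:moment}
Let $Z,Z'$ start from any $z,z'\in\R^N$. For $0\le t\le N$,
\[
\E|Z_t-Z_t'|^2\le C(z_1-z_1')^2+C\big(e^{-\kappa t}+N^{-1}\big)|z-z'|^2 .
\]
\end{lemma}

\begin{proof}
Let $D=Z-Z'$, and put $u_1=\E D_1^2$, $u_\perp=\E|\Pi D|^2$ and $u_W=\E|D|_W^2$. We have $dD_1=\sigma(|Z|-|Z'|)\,dB_1$. Expanding $|D|_W^2$ by bilinearity, \eqref{eq:ito} shows that its drift is $2r(|Z|-|Z'|)^2-2|\Pi D|^2$. Since $(|Z|-|Z'|)^2\le|D|^2$,
\[
\dot u_1\le\sigma^2(u_1+u_\perp),\qquad \dot u_W\le2r(u_1+u_\perp)-2u_\perp .
\]
Let $K=2(1-r)/\sigma^2\ge cN$. Then
\[
\frac d{dt}(Ku_1+u_W)\le2u_1\le\frac2K(Ku_1+u_W).
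\]
So for $t\le N$ we get $u_1(t)\le Cb$, where $b=(z_1-z_1')^2+|z-z'|^2/N$. As $u_\perp\ge a_2u_W$, we now have $\dot u_W\le-\kappa u_W+Cb$, and hence $u_W(t)\le e^{-\kappa t}u_W(0)+Cb$. Finally, $\E|D|^2\le u_1+a_Nu_W$.
\end{proof}

\begin{lemma}\label{lem:cap}
Uniformly in $x,x'\in\cC$, we have $\dtv(P^{3T+1}_x,P^{3T+1}_{x'})=o(1)$.
\end{lemma}

\begin{proof}
Use the chart $\varphi(x)=x/x_1$, for which $|\varphi|\le\sqrt N/\ell$ on $\cC$. Start $Z$ and $Z'$ from $z=\varphi(x)$ and $z'=\varphi(x')$, so that $z_1=z_1'=1$. Lemma~\ref{lem:moment}, applied to the pairs $(Z,Z')$ and $(Z,0)$, gives
\[
\E|Z_T-Z_T'|^2\le\frac CN|z-z'|^2,\qquad \E|Z_T|^2\le C,
\]
\[
\E(Z_{1,T}-1)^2=\sigma^2\int_0^T\E|Z_t|^2\,dt\le\frac{C(T+|z|^2)}N\le\frac C{\ell^2}.
\]
The last two bounds hold for $Z'$ as well. By Markov's inequality, with probability $1-O(\ell^{-2})$,
\[
|Z_T-Z_T'|\le\frac{\ell}{\sqrt N}|z-z'|,\qquad |Z_T|,\,|Z_T'|\le\ell,\qquad Z_{1,T},\,Z'_{1,T}\ge\tfrac12 .
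\]
On this event $X_{1,T},X'_{1,T}\ge1/(2\ell)$, so $X_T,X_T'\in\cC$. Moreover,
\[
|\varphi(X_T)-\varphi(X_T')|\le\frac{|Z_T-Z_T'|}{Z_{1,T}}+\frac{|Z_T'|\,|Z_{1,T}-Z_{1,T}'|}{Z_{1,T}Z_{1,T}'}\le(2+4\ell)|Z_T-Z_T'|\le N^{-2/5}|\varphi(x)-\varphi(x')| .
\]
Apply this three times, using the Markov property of $(X,X')$. Radial projection onto $\Sp$ is $1$-Lipschitz outside the open unit ball, so with probability $1-O(\ell^{-2})$,
\[
|X_{3T}-X_{3T}'|\le|\varphi(X_{3T})-\varphi(X_{3T}')|\le N^{-6/5}\cdot2\sqrt N=2N^{-7/10}.
\]
By Lemma~\ref{lem:smooth}, the total variation distance one unit of time later is $O(\ell^{-2}+N^{-1/5})$.
\end{proof}

\subsection{Mixing after the hitting time}

\begin{proposition}\label{prop:sym}
Let $t_*=3T+1+\log N$. Uniformly over $t\ge t_*$ and even $f$ with $|f|\le1$,
\[
\|P_tf-\pi(f)\|_\infty=o(1).
\]
In particular, $\tsym\le t_*=O(\log N)$.
\end{proposition}

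\begin{proof}
For $s\ge3T+1$, Lemma~\ref{lem:cap} shows that $P_sf$ has oscillation $o(1)$ on $\cC$, uniformly in $s$ and $f$. Since $P_sf$ is even, the same is true on $\cC\cup R\cC$. This set has $\pi$-measure $1-o(1)$ by Lemma~\ref{lem:bottleneck}, and $\pi(P_sf)=\pi(f)$. Therefore $P_sf=\pi(f)+o(1)$ on $\cC\cup R\cC$. By Lemma~\ref{lem:escape}, $\p(\tau>\log N)=o(1)$ from every $x$. The strong Markov property then gives, for $t\ge t_*$,
\[
P_tf(x)=\E\big[P_{t-\tau}f(X_\tau);\ \tau\le\log N\big]+o(1)=\pi(f)+o(1).
\]
If $\mu$ is $R$-invariant, then $P^t_\mu$ and $\pi$ both annihilate odd functions. So even functions suffice to test their total variation distance.
\end{proof}

The matching lower bound holds at every temperature and is given in Lemma~\ref{lem:lower}.

\section{The bottleneck in the low-temperature phase}\label{sec:slow}

Let $\cB=\{|m|\le1/N\}$ and $q=\pi(\cB)$. By Lemma~\ref{lem:bottleneck},
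\begin{equation}\label{eq:q}
q=(2+o(1))\rho(0)/N,\qquad\text{and so}\qquad e^{-CN}\le q\le e^{-cN}.
\end{equation}

\begin{proposition}\label{prop:slow}
We have $\tmix\ge\beta/(4Nq)$.
\end{proposition}

\begin{proof}
Let $f$ be the truncation of $Nm$ to $[-1,1]$. Then $\pi(f)=0$, $\pi(f^2)\ge1-q$ and $\pi(\Gamma(f))\le Nq/\beta$. If $t>\tmix$, then $\|P_tf\|_\infty\le\frac12$. By the spectral theorem and the inequality $e^{-s}\ge1-s$,
\[
\tfrac12\ge\pi(fP_tf)\ge\pi(f^2)-t\,\pi(\Gamma(f))\ge1-q-tNq/\beta .
\]
Since $q\le\frac14$, the claim follows.
\end{proof}

\section{The sharp exponential rate}\label{sec:rate}

\begin{proposition}\label{prop:upper}
We have $\tmix\le CN\log N/q$.
\end{proposition}

\begin{proof}
Let $k=\lceil\log_2(2/q)\rceil\le CN$ and $s=kt_*$. Iterating Proposition~\ref{prop:sym} gives
\begin{equation}\label{eq:even}
\|P_tf-\pi(f)\|_\infty\le2^{-k}\le q/2\qquad\text{for all $t\ge s$ and even $f$ with $|f|\le1$.}
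\end{equation}
In particular, $P^s_x(\cB)\ge q/2$ for every $x$.

Now let $f$ be odd with $|f|\le1$. If $x\in\cB$, then $|x-Rx|\le2/N$, so by Lemma~\ref{lem:smooth},
\[
|P_1f(x)|=\tfrac12|P_1f(x)-P_1f(Rx)|\le C/\sqrt N\le\tfrac12 .
\]
Elsewhere $|P_1f|\le1$. Hence $\|P_{s+1}f\|_\infty\le1-q/4$. Iterating, at time $t=\lceil8/q\rceil(s+1)$ we have $\|P_tf\|_\infty\le e^{-2}<\frac14$.

Split an arbitrary $f$ with $|f|\le1$ into its even and odd parts. The last bound and~\eqref{eq:even} give $\|P_tf-\pi(f)\|_\infty\le\frac12$, which means that $\tmix\le t$.
\end{proof}

Together with~\eqref{eq:q}, Propositions~\ref{prop:slow} and~\ref{prop:upper} show that
\begin{equation}\label{eq:twosided}
\frac{c}{\rho(0)}\le\tmix\le\frac{CN^2\log N}{\rho(0)} ,\qquad\text{and so}\qquad\tmix=\exp(\Theta(N)).
\end{equation}
For Theorem~\ref{thm:rate}, only the static quantity $\rho(0)$ remains to be evaluated. We do this in Appendix~\ref{app}.

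\section{Mixing in the high-temperature phase}\label{sec:high}

Assume that $\alpha<\min\{1,\theta\}$, or equivalently that $\bar\theta<1/\beta$. On $(\lambda_1,\infty)$ the function $r(\gamma)=(\beta N)^{-1}\sum_i(\gamma-\lambda_i)^{-1}$ decreases from $\infty$ to $0$. Choose $\gamma$ so that $r=1$; this forces $a_1\le1/\beta$. For fixed $y\in(\bar\theta,1/\beta)$, \eqref{eq:spectrum} and~\eqref{eq:stieltjes} give $r(y+y^{-1})\to1/(\beta y)>1$, so that $\gamma>y+y^{-1}$. Therefore
\[
c\le a_1\le\dots\le a_N\le C,\qquad\Pi=I .
\]

\begin{proposition}\label{prop:high}
From any two starting points, $\E|X_t-X_t'|\le Ce^{-(a_1-C/N)t}$. Consequently, $\tmix=O(\log N)$.
\end{proposition}

\begin{proof}
Start $Z$ and $Z'$ on $\Sp$. For $V=W$ and $V=I$, define
\[
F_V=|Z|_V|Z'|_V-\langle Z,Z'\rangle_V=\tfrac12\min_{s>0}|sZ-s^{-1}Z'|_V^2 .
\]
The second expression shows that $0\le a_1F_W\le F_I\le a_NF_W$. By~\eqref{eq:ito} with $r=1$, the processes $Q=|Z|_W^2$ and $Q'=|Z'|_W^2$ are positive martingales, and $\langle Z,Z'\rangle_W$ has drift $2F_I$. The geometric mean is concave, so $\sqrt{QQ'}$ has nonpositive drift. Thus the drift of $F_W$ is at most $-2F_I\le-2a_1F_W$. So $e^{2a_1t}F_W$ is a nonnegative local supermartingale, and
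\[
\E\big[|Z_t||Z_t'|\,|X_t-X_t'|^2\big]=2\,\E F_I(t)\le Ce^{-2a_1t}.
\]
Again by~\eqref{eq:ito}, the drift of $1/Q$ is $4\sigma^2|Z|^2|WZ|^2/Q^3\le C/(NQ)$. In the same way we get $\E|Z_t|^{-2}\le Ce^{Ct/N}$, and likewise for $Z'$. The Cauchy--Schwarz inequality now yields the first claim.

By Lemma~\ref{lem:smooth}, $\dtv(P^{t+1}_x,P^{t+1}_{x'})\le C\sqrt Ne^{-ct}$. Averaging over $x'\sim\pi$ gives the second claim.
\end{proof}

The last ingredient is a lower bound that is valid in both phases. As in~\cite{GGY}, we test the sign of one coordinate.

\begin{lemma}\label{lem:lower}
For all $\alpha,\theta>0$ we have $\tmix\ge\tsym\ge c\log N$.
\end{lemma}

\begin{proof}
The first inequality is convexity of total variation. For the second, take $\gamma=\lambda_1$ and start from $Z_0=e_2$, which is fixed by $R$. Since $A\succeq0$, It\^o's formula gives $\E|Z_t|^2\le e^{2t/\beta}$. Hence
\[
e^{a_2t}Z_{2,t}=1+\sigma\int_0^te^{a_2s}|Z_s|\,dB_{2,s}
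\]
has mean $1$ and variance at most $Ce^{Ct}/N$. For $t\le c\log N$ with $c$ small, Chebyshev's inequality gives $\p(X_{2,t}>0)=1-o(1)$, whereas $\pi(x_2>0)=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (1) follows from Proposition~\ref{prop:high} and Lemma~\ref{lem:lower}. Item (2) follows from Proposition~\ref{prop:sym}, Lemma~\ref{lem:lower} and~\eqref{eq:twosided}.
\end{proof}

\appendix

\section{Equilibrium estimates at the equator}\label{app}

Let $\alpha,\theta>1$, with $a_i=\lambda_1-\lambda_i$ and $r$ as in~\eqref{eq:low}. Let $I(b)$ and $\Ieq(b)$ be the uniform averages of $\exp(\frac{bN}2\langle x,Mx\rangle)$ over $\Sp$ and over $\Sp\cap e_1^\perp$, respectively. Under the uniform measure, $m$ has density $c_N(1-m^2)^{(N-3)/2}$ with $\frac12\le c_N\le C\sqrt N$. Therefore
\begin{equation}\label{eq:rho}
\rho(m)=c_N(1-m^2)^{\frac{N-3}2}\,e^{\beta N\lambda_1m^2/2}\;\frac{\Ieq(\beta(1-m^2))}{I(\beta)} .
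\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:bottleneck}]
Since $\|M\|\le C$, we have $|(\log\Ieq)'|\le CN$ and $\Ieq(\beta)/I(\beta)\ge e^{-CN}$. By~\eqref{eq:rho}, these give the bound on $(\log\rho)'$ and the lower bound on $\rho(0)$.

For the upper bound, let $g=(g_2,\dots,g_N)$ have independent centered Gaussian entries with variances $1/(\beta Na_i)$, so that $\E|g|^2=r$. In polar coordinates, the density of $|g|^2$ is
\[
p(s)\propto s^{\frac{N-3}2}\,e^{-\beta N\lambda_1s/2}\,\Ieq(\beta s).
\]
Comparing with~\eqref{eq:rho}, we find $\rho(m)=p(1-m^2)/\mathcal Z$, where
\[
\mathcal Z=2\int_0^1p(1-m^2)\,dm\ge\int_0^12m\,p(1-m^2)\,dm=\p(|g|^2\le1)\ge1-r .
\]
The function $e^{-\beta N\lambda_1s/2}\Ieq(\beta s)$ is decreasing in $s$. So for $s\in[1-1/N,1]$ we have $p(s)\ge s^{N/2}p(1)\ge p(1)/2$, and thus
\[
p(1)\le2N\,\p\big(|g|^2\ge1-1/N\big)\le e^{-cN}.
\]
The last step is Gaussian concentration: $|g|$ is a $C/\sqrt N$-Lipschitz function of a standard Gaussian vector, and $\E|g|\le\sqrt r\le1-c$.
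\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We use the limit of rank-one spherical integrals, due to Guionnet and Ma\"ida~\cite[Theorem 6]{GM}, in the following special case. Let $E_n$ be real symmetric $n\times n$ matrices whose spectral measures tend to $\msc$, whose smallest eigenvalues tend to $-2$, and whose largest eigenvalues tend to $y_0+y_0^{-1}$ with $y_0\ge1$. Then for every $b>0$, with $du$ the uniform probability measure on the unit sphere,
\[
\frac1n\log\int e^{\frac{bn}2\langle u,E_nu\rangle}\,du\longrightarrow\frac12\Big[\psi_b\big(\max\{y_0,b^{-1}\}\big)-1-\log b\Big],
\]
where $\psi_b(y)=b(y+y^{-1})-\log y-\frac1{2y^2}$.

This applies to $I$ with $y_0=\theta$, and to $\Ieq$ with $y_0=1$. Since $\theta>1/\beta$, \eqref{eq:rho} gives
\[
-\frac1N\log\rho(0)\longrightarrow\frac12\Big[\psi_\beta(\theta)-\psi_\beta\big(\max\{1,\beta^{-1}\}\big)\Big].
\]
We have
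\[
\psi_\beta(\theta)=\alpha+\frac{\alpha}{\theta^2}-\log\theta-\frac1{2\theta^2},\qquad \psi_\beta(\beta^{-1})=1+\frac{\beta^2}2+\log\beta,\qquad\psi_\beta(1)=2\beta-\frac12 .
\]
Substituting $\beta=\alpha/\theta$ identifies the limit as $\Delta_{\alpha,\theta}$. By~\eqref{eq:twosided}, $\frac1N\log\tmix\to\Delta_{\alpha,\theta}$.

Finally, the same formula shows that $\frac1N\log\rho(m)$ converges for each $|m|\le\frac12$. The convergence is uniform, because these functions are uniformly Lipschitz by Lemma~\ref{lem:bottleneck}. Hence $-\frac1N\log\pi(|m|\le\epsilon)$ converges for each $\epsilon\le\frac12$, and by~\eqref{eq:band} its limit is $\Delta_{\alpha,\theta}+O(\epsilon^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP} J.~Baik, G.~Ben Arous and S.~P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33 (2005), 1643--1697.

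\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Grundlehren der mathematischen Wissenschaften 348, Springer, 2014.

\bibitem{BCR} A.~S.~Bandeira, Y.~Chen and A.~R\"odder. Mixing of symmetry-aware Markov chains. arXiv:2612.35953, 2026.

\bibitem{BDG} G.~Ben Arous, A.~Dembo and A.~Guionnet. Aging of spherical spin glasses. \emph{Probab. Theory Related Fields} 120 (2001), 1--67.

\bibitem{CDF} M.~Capitaine, C.~Donati-Martin and D.~F\'eral. The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and nonuniversality of the fluctuations. \emph{Ann. Probab.} 37 (2009), 1--47.

\bibitem{CGS} Y.~Chen, G.~Giapitzakis and Y.~Shen. Non-asymptotic dynamical mean field theory of Langevin algorithms in the spiked matrix model. arXiv:2612.23526, 2026.

\bibitem{CD} L.~F.~Cugliandolo and D.~S.~Dean. Full dynamical solution for a spherical spin-glass model. \emph{J. Phys. A} 28 (1995), 4213--4234.

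\bibitem{GGY} R.~Gheissari, C.~Grant and T.~Yu. Mixing times of Langevin dynamics for spiked matrix models. arXiv:2604.20008, 2026.

\bibitem{GJ} R.~Gheissari and A.~Jagannath. On the spectral gap of spherical spin glass dynamics. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 756--776.

\bibitem{GM} A.~Guionnet and M.~Ma\"ida. A Fourier view on the $R$-transform and related asymptotics of spherical integrals. \emph{J. Funct. Anal.} 222 (2005), 435--490. (The result used is Theorem 1.6 in arXiv:math/0406121.)

\bibitem{KTJ} J.~M.~Kosterlitz, D.~J.~Thouless and R.~C.~Jones. Spherical model of a spin-glass. \emph{Phys. Rev. Lett.} 36 (1976), 1217--1220.

\bibitem{LLP} D.~A.~Levin, M.~J.~Luczak and Y.~Peres. Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability. \emph{Probab. Theory Related Fields} 146 (2010), 223--265.

\bibitem{LSS} T.~Liang, S.~Sen and P.~Sur. High-dimensional asymptotics of Langevin dynamics in spiked matrix models. \emph{Inf. Inference} 12 (2023), 2720--2752.

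\bibitem{Peche} S.~P\'ech\'e. The largest eigenvalue of small rank perturbations of Hermitian random matrices. \emph{Probab. Theory Related Fields} 134 (2006), 127--173.

\end{thebibliography}

\end{document}
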